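# A No-Flux Wall Gives Vortex Rings with Positive Filament Tension Infinite Lifetime and Unbounded Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Experiments and simulations have shown that a no-flux wall can triple the lifetime of a scroll ring with positive filament tension and make it expand for a limited time. We prove that neither effect has an upper bound. We consider reaction-diffusion media with a common diffusion coefficient $D$ and a stable spiral wave with exponentially damped arms. For these we derive the kinematical law of the confined ring with an error bound that is uniform in time. At an infinite sequence of wall distances there is a critical radius $D/c$, where $c$ is the drift speed along the wall. Below it, the lifetime enhancement follows an explicit law that diverges at threshold. Large rings never collapse: for an open set of fully three-dimensional (3d) initial data, the filament radius is $ct-(D/c)\ln t+s(\theta)+o(1)$. We construct a medium for which all hypotheses are proved.

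## 1. Introduction

Walls can change the fate of a vortex. A smoke ring widens as it approaches a plate, and a spiral wave in a chemical medium drifts along the edge of its container. In 3d active media, spirals extend to scroll waves that rotate around a line called the filament [1]. A free circular filament with tension $\alpha>0$ shrinks on the time scale $R_0^2/(2\alpha)$ [2, 3]. If all species have the same diffusion coefficient $D$, then $\alpha=D$ [4].

Totz, Engel and Steinbock [5] found in the Belousov–Zhabotinsky (BZ) reaction that a no-flux wall can prolong this lifetime at least threefold. One of their rings grew by about 40% in 3.5 hours. They explained these observations by adding the numerically measured wall drift of a planar spiral to the curvature law. This superposition was postulated and then compared with simulations.

Long-lived ring pairs [6] and rings held by their mirror images [7] have also been seen numerically. So have small rings that stop shrinking without any wall [8, 9]. For negative tension, a wall can produce a stationary pacemaker [10, 11]. We know of no earlier proof that a wall can prevent the collapse of a positive-tension ring for all time.

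Here we give such a proof, starting from the reaction-diffusion equations. It applies to localized spirals, that is, to spinning dissipative solitons of the general type found numerically in [12]. For the undamped waves of the BZ reaction we draw conclusions only within the model of [5].

Several ingredients have precedents. Oscillating tails are known to produce sequences of bound states of spirals [13, 14] and of solitons [15]. Weak interactions of localized patterns are treated rigorously in [16]. A logarithmic delay with an angle-dependent shift is known for expanding scalar fronts [17, 18], and planar fronts in systems with equal diffusion are treated in [19].

Section 2 states the results and section 3 constructs spirals bound to the wall. Section 4 derives the kinematical law and the lifetimes. Section 5 removes axial symmetry, and section 6 provides the model medium.

## 2. Setting and results

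We study $u_t=D\Delta u+f(u)$ in the half-space $y>0$, with $\partial_yu=0$ at $y=0$. We use cylindrical coordinates $(r,\theta,y)$ and set $D=1$.

The vector $u$ has real and complex components. Let $J$ multiply the complex components by $i$ and annihilate the real ones. As in $\lambda$–$\omega$ systems, $f$ is smooth and commutes with the rotations $e^{\varphi J}$. After removing the factor $e^{\Omega tJ}$, where $\Omega$ is the spiral frequency, we write the equation as

$$u_t=\Delta u+Au+N(u). \tag{1}$$

**(H1) Rest state.** $N(u)=0$ for $|u|\le u_*$, where $u_*>0$. The matrix is $A=-\mathrm{diag}(\kappa_j^2)$, with $\mathrm{Re}\,\kappa_j>0$ and $\mathrm{Re}\,\kappa_j^2\ge\mu>0$. Exactly one component $w$ has the smallest $\mathrm{Re}\,\kappa_j$. It is complex, and its exponent $\kappa=\gamma+ik$ has $k\ne0$.

**(H2) Stable spiral.** In the plane, (1) has a steady solution $U(\xi)$ that decays at infinity. Its real components are radial. Its complex components are radial functions times $e^{\pm i\vartheta}$, where $\vartheta=\arg\xi$ and the sign is the chirality. One of them has a simple zero at $\xi=0$. In $\mathrm{Re}\,\lambda\ge0$, the spectrum of
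$$L_0=\Delta+A+DN(U)$$
consists of the eigenvalue $0$, with algebraic multiplicity three.

The neutral modes are $e_1=-\partial_1U$, $e_2=-\partial_2U$ and $e_3=JU$. Let $Y_1,Y_2,Y_3$ be the biorthogonal adjoint modes, also known as response functions. Fix a disc $B$ about the origin outside which $|U|\le u_*/4$.

For a spiral at height $z$, the mirror image of a field $p$ is $(T_zp)(\xi)=p(\xi_1,-\xi_2-2z)$. We define

$$V_j(z)=\langle Y_j,\,DN(U)\,T_zU\rangle,\qquad c_\parallel=V_1,\qquad c_\perp=V_2 .$$

Outside $B$, the component $w$ is a multiple of $K_1(\kappa|\xi|)e^{\pm i\vartheta}$, and all other components decay faster. Put $\varepsilon(z)=z^{-1/2}e^{-2\gamma z}$. Up to $O(\varepsilon/z)$, the image $T_zU$ on $B$ therefore has only the $w$-component $\mathrm{const}\cdot z^{-1/2}e^{-2\kappa z}e^{-\kappa\xi_2}$. Hence

$$V_j(z)=z^{-1/2}\,\mathrm{Re}\big(C_je^{-2\kappa z}\big)+O(\varepsilon/z) \tag{2}$$

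with complex constants $C_j$. This expansion can be differentiated in $z$.

**(H3) Nondegenerate drift.** $\mathrm{Im}(C_1\bar C_2)\neq0$.

Let $z_n\to\infty$ be the points, spaced by $\pi/|k|$, at which $\mathrm{Re}(C_2e^{-2ikz})$ crosses zero downwards. The number $\mathrm{Re}(C_1e^{-2ikz_n})$ does not depend on $n$, and it is nonzero by (H3). Reflecting the spiral in $\xi_1$ reverses $c_\parallel$ and preserves $c_\perp$. We can therefore choose the chirality so that

$$c_n:=\varepsilon(z_n)\,\mathrm{Re}(C_1e^{-2ikz_n})>0 .$$

Fix a smooth cutoff $\chi_0$ that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. The *ring with parameters* $(R_0,z_0)$ is the solution of (1) with initial datum $\tilde u_0(r,y)+\tilde u_0(r,-y)$, where

$$\tilde u_0=\chi_0\big((r-R_0)/\sqrt{R_0}\big)\,U(r-R_0,\,y-z_0).$$

**Theorem 1 (kinematical law).** *Assume (H1) and (H2). There are positive constants $\sigma,C,R_*,z_*$ with the following property. If $R_0>R_*+1$ and $z_0>z_*+1$, there are functions $R(t),z(t),\varphi(t)$ such that*

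$$\big|u-e^{\varphi J}[U(r-R,y-z)+U(r-R,-y-z)]\big|\le C\big(R^{-2}+\varepsilon(z)\big),$$

$$\Big|\dot R+\frac1R-c_\parallel(z)\Big|+\big|\dot z-c_\perp(z)\big|\le C\big(R^{-1}+e^{-2\sigma z}\big)\big(R^{-2}+\varepsilon(z)\big). \tag{3}$$

*These bounds hold until the first time $T\le\infty$ at which $R=R_*$ or $z=z_*$. Also, $R(0)-R_0$ and $z(0)-z_0$ are $O(e^{-\sigma\sqrt{R_0}})$. Without the wall, the same holds with all image terms omitted.*

We call $T$ the lifetime. A free ring obeys $\dot R=-1/R+O(R^{-3})$. Its tension is thus $D>0$, and its lifetime is $T_{\rm free}=\frac12R_0^2+O(\ln R_0)$.

**Theorem 2 (lifetimes).** *Assume (H1)–(H3), and let $z_0=z_n$ and $R_0=x/c_n$.*

*(a) For fixed $0<x<1$ and large $n$, the ring shrinks to $R_*$, and*

$$\lim_{n\to\infty}\frac{T}{T_{\rm free}}=\frac{2\,[-x-\ln(1-x)]}{x^2}. \tag{4}$$

*(b) For fixed $x>1$ and large $n$, we have $T=\infty$ and $R(t)\ge R(0)+\frac12(1-1/x)\,c_nt$.*

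*(c) For every $\delta\in(0,1)$ and all large $n$, there is an $x$ for which $T=\infty$ and $|c_nR(t)-1|\le\delta$ at all times.*

The factor (4) exceeds 3 at $x=0.87$ and diverges as $x\to1$.

**Theorem 3 (permanent expansion in 3d).** *Assume (H1)–(H3) and fix a large $n$. Let $\Phi$ be the wall-bound spiral of Proposition 1 below, with speed $c>0$ and frequency shift $\omega$. Let $R_0$ be sufficiently large, and let $\dot R=c-1/R$ with $R(0)=R_0$. Take any initial datum*

$$\chi_0\big((r-R_0)/\sqrt{R_0}\big)\,\Phi(r-R_0,y)+v_0(r,\theta,y),\qquad |v_0|+|\nabla v_0|\le R_0^{-3}.$$

*Then the solution exists for all time, and there are continuous functions $h_\infty(\theta)$ and $\varphi_\infty(\theta)$ with*

$$\sup\big|u-e^{(\omega t+\varphi_\infty(\theta))J}\,\Phi\big(r-R(t)-h_\infty(\theta),\,y\big)\big|\le C R(t)^{-1/2}.$$

By interior regularity, the closeness also holds in $C^1$. The simple zero in (H2) therefore persists as a closed filament. In physical units its radius is $ct-(D/c)\ln t+s(\theta)+o(1)$ for some function $s$.

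**Theorem 4.** *There is a medium with six real components that satisfies (H1)–(H3).*

## 3. Boundary-induced drift

Let $X$ be the space of continuous functions on $\mathbb R^2$ with $e^{\sigma|\xi|}p\to0$ at infinity. Put $\|p\|=\sup e^{\sigma|\xi|}|p|$ and $\|p\|_1=\|p\|+\|\nabla p\|$. We take $\sigma<\gamma/2$ small.

The coefficient $DN(U)$ has compact support. Near and to the right of the imaginary axis, $L_0$ thus has the same spectrum on $X$ as on $L^2$. Choose $0<\nu<\mu/2$ so that $0$ is the only spectral point in $\mathrm{Re}\,\lambda\ge-2\nu$. With $P=\sum_je_j\langle Y_j,\cdot\rangle$, the theory of analytic semigroups [20] gives

$$\|e^{tL_0}(1-P)p\|_1\le C(1+t^{-1/2})\,e^{-\nu t}\|p\|. \tag{5}$$

On $B$ we have $|T_zp|\le Ce^{-2\sigma z}\|p\|$ and $|T_zU|\le C\varepsilon$.

A spiral that moves with velocity $(b_1,b_2)$, turns at rate $b_3$ and feels its mirror image is described by

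$$\mathcal F(p;b,z)=\Delta p+Ap+b_1\partial_1p+b_2\partial_2p-b_3Jp+1_B\,N(p+T_zp).$$

Taylor expansion gives, for small $v$,

$$\mathcal F(U+v;b,z)=L_0v-\sum_jb_je_j+DN(U)T_zU+\mathcal G, \tag{6}$$

$$\|\mathcal G\|\le C\big[(|b|+\|v\|_1+e^{-2\sigma z})\|v\|_1+\varepsilon^2\big]. \tag{7}$$

The Lipschitz constant of $\mathcal G$ in $(v,b)$ is $O(|b|+\|v\|_1+e^{-2\sigma z})$.

**Proposition 1.** *For large $n$, the planar problem in $y>0$ with a no-flux wall has an exponentially localized solution $e^{\omega tJ}\Phi(\xi_1-ct,y)$. Here $c=c_n(1+o(1))$, and $\Phi$ is $o(1)$-close to the spiral at height $z_n$. On $L^2$ of the half-plane, the operator*
$$L=\Delta+c\partial_1+A-\omega J+DN(\Phi)$$
*has a semisimple double eigenvalue $0$. The rest of its spectrum lies in $\mathrm{Re}\,\lambda\le-2\nu_n$ for some $\nu_n>0$.*

*Proof. Existence.* Apply $P$ and $1-P$ to (6). For each large $z$, the contraction principle gives a solution $p=U+v$ of $\mathcal F=0$ with $Pv=0$. It depends continuously on $z$ and satisfies

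$$\|v\|_1=O(\varepsilon),\qquad b_j=V_j(z)+O(\varepsilon e^{-2\sigma z}).$$

By (2), $b_2$ changes sign at some $z=z_n+o(1)$. Fix this $z$ and put $c=b_1$ and $\omega=b_3$. Define
$$(\mathcal Sp)(\xi_1,y)=p(\xi_1,y-z)+p(\xi_1,-y-z).$$
The function $\Phi=\mathcal Sp$ is even in $y$. In $y>0$, $N(\Phi)$ vanishes outside the shifted disc $B$. Thus $\Phi$ is the required solution.

*Spectrum.* The linearization of $\mathcal F$ at $p$ is
$$\mathcal L=\mathcal L_\infty+1_BDN(\Phi)(1+T_z),\qquad \mathcal L_\infty=\Delta+c\partial_1+A-\omega J .$$
It is a small relatively bounded perturbation of $L_0$. Its spectrum in $\mathrm{Re}\,\lambda\ge-\nu$ therefore consists of three small eigenvalues, and their spectral projection $\mathcal P$ tends to $P$.

The functions $-\partial_1p$ and $Jp$ lie in the kernel. To find the third eigenvalue, differentiate $\mathcal F=0$ in $\xi_2$. Since $\partial_2T_z=-T_z\partial_2$ and $\partial_zT_z=-2T_z\partial_2$, we obtain

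$$\mathcal L(-\partial_2p)=1_BDN(\Phi)\,\partial_zT_zp=DN(U)\,\partial_zT_zU+o(\varepsilon).$$

Consider the matrix of $\mathcal L$ in the basis $-\partial_1p,\ -\mathcal P\partial_2p,\ Jp$. Its only nonzero column is $V'(z)+o(\varepsilon)$. The third eigenvalue is therefore
$$c_\perp'(z)+o(\varepsilon)=-2|k||C_2|\,\varepsilon\,(1+o(1))<0 .$$

It remains to pass to $L$, whose essential spectrum lies in $\mathrm{Re}\,\lambda\le-\mu$. Let $(L-\lambda)\phi_j=\phi_{j-1}$, with $\phi_0=0$, be a Jordan chain with $\mathrm{Re}\,\lambda\ge-\nu$. Set $p_0=0$ and

$$p_j=(\lambda-\mathcal L_\infty)^{-1}\big(1_BDN(\Phi)\phi_j-p_{j-1}\big)\in X .$$

Then $\mathcal Sp_j=\phi_j$ and $(\mathcal L-\lambda)p_j=p_{j-1}$. So every eigenvalue of $L$ in this region is one of $\mathcal L$, with no greater multiplicity. Finally, $\partial_1\Phi$ and $J\Phi$ lie in the kernel of $L$. ∎

## 4. Kinematical approach

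The following estimate lets us cut away the symmetry axis.

**Lemma 1.** *Let $d$ be the distance from a horizontal circle about the axis, whose radius and height change with total speed at most 1. Let $\tilde u_t=(\Delta+A)\tilde u+g$ in $\mathbb R^3$, where $|g|\le M$ and $g=0$ for $d>\rho$. Suppose that $\tilde u(0)$ and its first two derivatives are bounded by $Me^{-2\sigma d}$. Then*
$$|\tilde u|+|\nabla\tilde u|\le C_\rho Me^{-2\sigma d},$$
*uniformly in time and in the radius. If also $|\nabla g|\le M$, the same bound holds for $\nabla^2\tilde u$.*

*Proof.* Use Duhamel's formula with the heat kernel, together with $|e^{\tau A}|\le e^{-\mu\tau}$ and
$$d(\mathbf x,t)\le d(\mathbf x',t-\tau)+|\mathbf x-\mathbf x'|+\tau .$$
The kernel and its gradient, multiplied by $e^{2\sigma(|\mathbf x|+\tau)-\mu\tau}$, are integrable in space and time when $\sigma$ is small. For $\nabla^2\tilde u$, put one derivative on $g$. ∎

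Below we write $\xi_1=r-R(t)$ and $\chi=\chi_0(\xi_1/\sqrt R)$. Let $q=1/r$ for $|\xi_1|\le2\sqrt R$, continued by constants to all $\xi_1\in\mathbb R$. Then

$$|q-1/R|\le CR^{-2}\min(|\xi_1|,\sqrt R),\qquad q-\frac1R=-\frac{\xi_1}{R^2}+O\Big(\frac{1+|\xi_1|^3}{R^3}\Big). \tag{8}$$

### 4.1. Proof of Theorem 1

The even extension of $u$ is $\tilde u(r,y)+\tilde u(r,-y)$, where
$$\tilde u_t=(\Delta+A)\tilde u+1_{y>0}N(u),\qquad \tilde u(0)=\tilde u_0 .$$
With $\xi=(r-R,y-z)$, write

$$\chi\tilde u=e^{\varphi J}\big(U(\xi)+v(\xi,t)\big),\qquad Pv=0 .$$

While $v$ is small, the implicit function theorem determines $R,z,\varphi$ from the condition $Pv=0$. At $t=0$, both $\|v\|_1$ and the parameter corrections are $O(e^{-\sigma\sqrt{R_0}})$.

Put $b=(\dot R+1/R,\ \dot z,\ \dot\varphi)$ and $\Theta=R^{-2}+\varepsilon(z)$. Let $K$ be a constant to be chosen. Consider the maximal subinterval of $[0,T]$, starting at 0, on which

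- $\|v\|_1\le K\Theta$,
- $|\dot R|+|\dot z|\le1$,
- $|u|\le u_*$ at all points with $y>0$ and $\xi\notin B$.

On this interval Lemma 1 applies, and

$$v_t=\mathcal F(U+v;b,z)+(q-1/R)\,\partial_1(U+v)+E. \tag{9}$$

The term $E$ contains the derivatives of $\chi$. It is supported in $|\xi_1|\ge\sqrt R$, so $\|E\|\le Ce^{-\sigma\sqrt R}$.

Take $R_*$ and $z_*$ large in terms of $K$. Projecting (9) with $P$ and using (6)–(8) gives $|b|\le C\Theta$, with $C$ independent of $K$. In particular, $|\dot R|+|\dot z|\le\frac12$ and $|\dot\Theta|\le\frac\nu2\Theta$.

The complementary projection reads $v_t=L_0v+O(\Theta)$. By (5), $\|v\|_1\le C'\Theta$, with $C'$ again independent of $K$. Choose $K=2C'$.

Outside $B$ we now have $|u|\le u_*/2$. For $|\xi_1|\le\sqrt R$ this follows from the bound on $v$, and elsewhere it follows from Lemma 1. All three conditions are strictly improved, so they hold up to time $T$. This proves the first estimate.

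For (3), note that the involution $p(\xi)\mapsto e^{\pi J}p(-\xi)$ fixes $U$ and commutes with $L_0$. Under it, $\xi_1\partial_1U$ is even, while $e_1$ and $e_2$ are odd. Hence $\langle Y_j,\xi_1\partial_1U\rangle=0$ for $j=1,2$. Projecting (9) once more gives

$$|b_j-V_j(z)|\le C\big[R^{-3}+(\Theta+e^{-2\sigma z}+R^{-3/2})\,\Theta\big],\qquad j=1,2 .$$

This implies (3). Without the wall, omit $T_z$ throughout. ∎

### 4.2. Proof of Theorem 2

Let $\ell=\pi/(8|k|)$ and $\zeta=z-z_n$. For $|\zeta|\le2\ell$, the quantity $\varepsilon(z)$ is comparable to $c_n$. By (2),

$$c_\perp=-|C_2|\,\varepsilon(z)\big(\sin2|k|\zeta+o(1)\big),\qquad c_\parallel=c_n\big(1+O(|\zeta|)+o(1)\big). \tag{10}$$

Here $o(1)$ refers to $n\to\infty$.

Fix a small $\delta_0>0$. While $c_nR\ge\delta_0$, the right side of (3) is $o(c_n)$. The restoring drift in (10) then keeps $\zeta=o(1)$, uniformly in time. The variables $\mathcal R=c_nR$ and $\tau=c_n^2t$ therefore satisfy

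$$\frac{d\mathcal R}{d\tau}=1-\frac1{\mathcal R}+o(1). \tag{11}$$

This proves (b).

For (c), take $n$ so large that (11) has the sign of $\mathcal R-1$ whenever $\delta/4\le|\mathcal R-1|\le\delta$. Among $x\in[1-\delta/2,1+\delta/2]$, consider those for which $\mathcal R$ leaves $[1-\delta,1+\delta]$ upwards and those for which it leaves downwards. These two sets are open, disjoint and nonempty. By connectedness, some $x$ belongs to neither.

For (a), equation (11) shows that $\mathcal R$ reaches $\delta_0$ at

$$\tau=\int_{\delta_0}^x\frac{\mathcal R\,d\mathcal R}{1-\mathcal R}+o(1).$$

From then on, (3) gives $\dot R\le-1/(2R)$ as long as $|\zeta|\le2\ell$. We may assume that $R_*$ is large, independently of $n$ and $\delta_0$. For $\ell\le|\zeta|\le2\ell$, the restoring drift then dominates the part of the error in (3) that is proportional to $\varepsilon$. The remaining part increases $|\zeta|$ in total by at most

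$$C\int_{R_*}^{1/c_n}\big(R^{-2}+e^{-2\sigma z_n}R^{-1}\big)\,dR=O(1/R_*)+o(1)<\ell .$$

So $|\zeta|<2\ell$ throughout, and $R$ reaches $R_*$ within a further time $\delta_0^2/c_n^2$. Letting $n\to\infty$ and then $\delta_0\to0$ gives $c_n^2T\to-x-\ln(1-x)$. Since $c_n^2T_{\rm free}\to x^2/2$, formula (4) follows. ∎

### 4.3. Consequence for undamped spirals

The model proposed in [5] for the BZ reaction is

$$\dot R=-\alpha/R+c_\parallel(z)+c_\perp(R),\qquad \dot z=\beta/R+c_\perp(z)-c_\parallel(R).$$

Suppose that the drift functions are $C^1$ and vanish at infinity. Suppose also that $c_\perp$ has a simple zero $\hat z$ with $c_\parallel(\hat z)>0$.

Take a thin half-strip $R\ge R_1$, $|z-\hat z|\le\delta$, with $R_1$ large. In it, $\dot R\ge c_\parallel(\hat z)/2$, and on its two long edges $\dot z$ has the sign of $c_\perp$. If $\hat z$ is attracting, every orbit in the strip expands forever. If $\hat z$ is repelling, the connectedness argument above gives such an orbit for each $R_0\ge R_1$.

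The drift field computed in [5] has one zero of each kind. Unless $c_\parallel$ vanishes at both, that model predicts infinite lifetimes for one of the two chiralities.

## 5. Expanding rings in three dimensions

We now prove Theorem 3. Constants may depend on $n$, but not on $R_0$ or on the time interval. We absorb $-\omega J$ into $A$ and take $R_0\ge2/c$. Then $c/2\le\dot R\le1$ and

$$\int_t^\infty R^{-2}\,ds\le\frac{2}{cR(t)}. \tag{12}$$

This integrability is what freezes the shape of the ring.

**Decomposition.** Extend all fields evenly in $y$. Write $u=u^\flat+u^\sharp$, with $u^\flat=e^{t(\Delta+A)}v_0$. Then $|u^\flat|+|\nabla u^\flat|\le CR_0^{-3}e^{-\mu t}$. The part $u^\sharp$ solves $u^\sharp_t=(\Delta+A)u^\sharp+N(u)$ with smooth, compactly supported initial data.

For $a=(h,\varphi)$, let $\Psi(a)=e^{\varphi J}\Phi(\xi_1-h,y)$. Subscripts on $\Psi$ denote derivatives in $a$, and repeated indices are summed. Put $\hat e_j=\Psi_j(0)$, and let $\hat P$ be the spectral projection of $L$ onto these two modes. For each $\theta$ and $t$, write

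$$\hat u:=\chi u^\sharp=\Psi\big(a(\theta,t)\big)+v,\qquad \hat Pv=0 .$$

The initial values of $a$ and $v$ are independent of $\theta$ and of size $O(e^{-\sigma\sqrt{R_0}})$.

Fix $\rho$ so large that $|\Psi(a)|\le u_*/4$ for $|h|\le1$ outside the tube $\xi_1^2+y^2\le\rho^2$. We work on a time interval $[0,t_1]$ on which $|a|\le1$, $|v|\le1$, and $|u|\le u_*$ outside this tube. Lemma 1 then bounds $u^\sharp$ and $\nabla u^\sharp$. Hence $\nabla N(u)$ is bounded, and the lemma also bounds $\nabla^2u^\sharp$.

Primes denote $\theta$-derivatives. Each $\Psi(a)$ solves the planar travelling-wave equation, and $\dot R+q=c+(q-1/R)$. It follows that

$$v_t-R^{-2}v''-Lv+\hat e_j\big(\dot a_j-R^{-2}a_j''\big)=G, \tag{13}$$

where

$$\begin{aligned}G={}&(\hat e_j-\Psi_j)\dot a_j+(q^2\Psi_j-R^{-2}\hat e_j)a_j''+q^2\Psi_{jl}\,a_j'a_l'+(q^2-R^{-2})v''\\&+(q-1/R)\,\partial_1(\Psi+v)+\big[N(\Psi+v)-N(\Psi)-DN(\Phi)v\big]\\&+\big[\chi N(u)-N(\hat u)\big]+E .\end{aligned}$$

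As before, $E$ contains the derivatives of $\chi$. We also require $|u^\sharp|+|u^\flat|\le u_*$ outside the tube. The last bracket then equals $N(\hat u+u^\flat)-N(\hat u)$ and is supported in the tube.

**Norms.** In this section, $\|\cdot\|$ is the norm of $H^1$ in $\theta$ with values in $L^2(d\xi_1\,dy)$. For $a$ it is the $H^1$ norm. Set

$$[g]^2=\int_0^{t_1}R^2\|g\|^2\,dt,$$

$$\mathcal X=\sup_{t\le t_1}\big(\|a\|_{H^2}+R\|v\|\big)+[\dot a]+[R^{-2}a'']+[v]+[\partial_1v]+[R^{-2}v''] .$$

The source $N(u)$ is Lipschitz in space and compactly supported. By $L^2$ parabolic regularity, $\mathcal X$ is therefore finite and continuous in $t_1$.

**Linear estimate.** We claim that

$$\mathcal X\le C\big([G]+R_0^{-1/2}\big). \tag{14}$$

Project (13) with $\hat P$ and expand in modes $e^{im\theta}$. This gives $\dot a_m+m^2R^{-2}a_m=g_m$, with $[g]\le C[G]$. For $m\ne0$, multiplication by $2m^2\bar a_m$ yields

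$$\frac{d}{dt}\,m^2|a_m|^2+m^4R^{-2}|a_m|^2\le R^2|g_m|^2 .$$

For $m=0$, use the Cauchy–Schwarz inequality and (12). Summing with weights $1+m^2$ bounds all terms of $\mathcal X$ that involve $a$.

For $v$, apart from an exponentially small initial term at $m=0$,

$$v_m(t)=\int_0^t\exp\Big(-m^2\!\int_s^tR^{-2}\Big)\,e^{(t-s)L}(1-\hat P)\,G_m(s)\,ds .$$

The exponential factor is a scalar because the diffusion coefficients are equal. By Proposition 1, $e^{\tau L}(1-\hat P)$ has norm at most $Ce^{-\nu_n\tau}$ on $L^2$. From $L^2$ to $H^1$ its norm is at most $C(1+\tau^{-1/2})e^{-\nu_n\tau}$. Moreover, $R(t)/R(s)\le1+t-s$. The Young and Cauchy–Schwarz inequalities now bound $[v]$, $[\partial_1v]$ and $\sup R\|v\|$.

For $[R^{-2}v'']$, consider the kernel
$$m^2R(t)^{-2}\exp\Big(-m^2\!\int_s^tR^{-2}\Big),\qquad s<t .$$
Its integral over $t$ is at most 1. Because $R$ increases, so is its integral over $s$. Schur's test completes the proof of (14).

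**Nonlinear estimate.** Assume $\mathcal X\le1$. On each meridional half-plane, $v$ is uniformly Lipschitz and has $L^2$ norm at most $C/R$. Interpolation in two dimensions gives

$$\sup|v|\le CR^{-1/2}. \tag{15}$$

We use that $H^1$ on the circle is an algebra, together with (8) and (12). The terms of $G$ have the following bounds in the norm $[\cdot]$.

| Term | Bound, up to a constant |
|---|---|
| $(\hat e_j-\Psi_j)\dot a_j$ | $\mathcal X^2$ |
| $(q^2\Psi_j-R^{-2}\hat e_j)a_j''$ | $(\mathcal X+R_0^{-1/2})\,\mathcal X$ |
| $q^2\Psi_{jl}a_j'a_l'$ | $R_0^{-1/2}\mathcal X^2$ |
| $(q^2-R^{-2})v''$ | $R_0^{-1/2}\mathcal X$ |
| $(q-1/R)\partial_1(\Psi+v)$ | $R_0^{-1/2}+R_0^{-3/2}\mathcal X$ |
| first bracket | $(\mathcal X+R_0^{-1/2})\,\mathcal X$ |
| second bracket and $E$ | $R_0^{-1}$ |

For the first bracket, write it as $\mathcal Mv$ with
$$\mathcal M=\int_0^1\big[DN(\Psi+sv)-DN(\Phi)\big]\,ds .$$
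Then $|\mathcal M|\le C(|a|+|v|)$ and $|\mathcal M'|\le C(|a'|+|v'|)$. Hence $\|\mathcal Mv\|\le C(\|a\|_{H^2}+\sup|v|)\,\|v\|$, and (15) applies.

The second bracket and its $\theta$-derivative are bounded by $CR_0^{-3}e^{-\mu t}(R+|a'|+|v'|)$. Lemma 1 gives $\|E\|\le CR^2e^{-\sigma\sqrt R}$.

**Conclusion.** By (14), $\mathcal X\le C(R_0^{-1/2}+\mathcal X^2)$. For large $R_0$, continuity in $t_1$ gives $\mathcal X\le2CR_0^{-1/2}$. Together with (15) and Lemma 1, this strictly improves all the conditions imposed on $[0,t_1]$. They therefore hold for all time.

By (12), $\int_t^\infty\|\dot a\|\,ds\le CR(t)^{-1/2}$. So $a$ converges uniformly to a limit $(h_\infty,\varphi_\infty)$ at this rate. Combining this with (15), Lemma 1 and the decay of $u^\flat$ proves the estimate in Theorem 3.

Finally, integration of $\dot R=c-1/R$ gives
$$ct=R-R_0+\frac1c\ln\frac{cR-1}{cR_0-1},$$
so that $R=ct-c^{-1}\ln t+\mathrm{const}+o(1)$. ∎

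## 6. A model medium

We now prove Theorem 4. In this section, $r=|\xi|$ and $G_\Lambda=(\Lambda-\Delta)^{-1}$ in the plane.

Choose a smooth radial function $S>0$ with $S'<0$ for $r>0$, $S''(0)<0$, and $S=K_0(r)$ for $r\ge1$. Every smooth radial function can then be written as a smooth function of $S$ on $(0,\infty)$. In particular, we define $f_0$ by $f_0(S)=-\Delta S$. Near $s=0$ it extends as $f_0(s)=-s$.

The medium has real components $s,\eta$ and complex components $\psi,w$:

$$\begin{aligned}
s_t&=\Delta s+f_0(s)-g_0(s)\big(\eta-\hat\eta(s)\big)+\delta\,g_2(s)\big(\mathrm{Re}\,\bar\psi w-Q_2(s)\big),\\
\eta_t&=\Delta\eta-M\eta+g(s),\\
\psi_t&=\Delta\psi+\big(i\Omega+f_0'(s)\big)\psi+g_1(s)\big(Q_1(s)-|\psi|^2\big)\psi,\\
w_t&=\Delta w+(i\Omega-\kappa^2)\,w+g(s)\,\psi .
\end{aligned}$$

Here $\Omega=1$, $\kappa=(2+i)/4$ and $M>1$. The smooth functions $g,g_0,g_1,g_2$ vanish near $s=0$, so (H1) holds. We take $g(S)=0$ for $r\ge r_0$ and $g'(S)>0$ for $r<r_0$, with $r_0<1$ small. Put

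$$\eta_0=G_M\,g(S),\qquad \psi_0=-S'(r)e^{i\vartheta},\qquad w_0=G_{\kappa^2}\big(g(S)\psi_0\big).$$

Define $\hat\eta(S)=\eta_0$, $Q_1(S)=|\psi_0|^2$ and $Q_2(S)=\mathrm{Re}\,\bar\psi_0w_0$. Since $\psi_0=-(\partial_1+i\partial_2)S$, we have $\Delta\psi_0+f_0'(S)\psi_0=0$. Thus $U=(S,\eta_0,\psi_0,w_0)$ is a rotating solution for every $\delta$, and $\psi_0$ has a simple zero at the origin.

At $\delta=0$ the linearization is block triangular. Its $w$-block $\Delta-\kappa^2$ is stable. We treat the other two blocks in turn.

### 6.1. The $(s,\eta)$-block

Let $H=\Delta+f_0'(S)$. In the angular sectors $m=\pm1$, the positive function $-S'$ is an eigenfunction. So $0$ is the top eigenvalue there, and it is simple. The sectors $|m|\ge2$ are strictly stable.

The radial sector has finitely many eigenvalues $\lambda_j\ge0$. They are simple, and their eigenfunctions satisfy $\phi_j(0)\neq0$. We remove them by feedback from the centre of the spot. For $\Gamma=\sum_j\Gamma_j\phi_j$, consider

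$$H_\Gamma p=Hp-\Gamma\,p(0).$$

This operator preserves the span of the $\phi_j$. On that span its characteristic polynomial is

$$\prod_j(\lambda-\lambda_j)\Big(1+\sum_j\frac{\Gamma_j\phi_j(0)}{\lambda-\lambda_j}\Big).$$

We choose the $\Gamma_j$ so that all roots are negative. The remaining spectrum is unchanged.

Next replace $\Gamma$ by an $L^2$-close smooth radial function supported in an annulus around the origin. This is a small perturbation from $H^2$ to $L^2$ that affects only the radial sector. The spectrum of $H_\Gamma$ in $\mathrm{Re}\,\lambda\ge0$ is therefore the double eigenvalue $0$.

Now put $Z=G_M\,g'(S)>0$ and $g_0(S)=\Gamma/Z$. Eliminating the $\eta$-component from the eigenvalue problem gives

$$\lambda p=Hp-\frac\Gamma Z\,G_{M+\lambda}\big(g'(S)p\big)+\frac\Gamma Z\,\hat\eta'(S)\,p. \tag{16}$$

We have $\hat\eta'(S)\nabla S=G_M(g'(S)\nabla S)$. On the annulus this implies
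$$\frac{|\hat\eta'(S)|}{Z}\le\frac{\sup_{r\le r_0}|S'|}{|S'|}=O(r_0).$$
So the last term of (16) is small.

For $\mathrm{Re}\,\lambda\ge0$, the kernel of $G_{M+\lambda}$ is bounded in modulus by that of $G_M$. The middle term is then at most $|\Gamma|\sup|p|$. Since $\sup|p|\le C\|p\|_{L^2}^{1/2}\|p\|_{H^2}^{1/2}$, all such eigenvalues lie in a bounded set that is independent of $r_0$ and $M$.

The middle term equals $\Gamma$ times a weighted average, over the disc $r\le r_0$, of

$$p\cdot\frac{K_0(\sqrt{M+\lambda}\,d)}{K_0(\sqrt M\,d)} .$$

Here $d$ is the distance between the two points, and it stays in a compact subset of $(0,\infty)$. For bounded $\lambda$, the ratio tends to 1 uniformly as $M\to\infty$. Also, functions in $H^2$ are Hölder continuous. As $r_0\to0$ and $M\to\infty$, the right side of (16) thus converges to $H_\Gamma$ in norm from $H^2$ to $L^2$, locally uniformly in $\lambda$.

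The operator Rouché theorem [21] states that the total multiplicity of eigenvalues inside a contour is preserved under such analytic perturbations. For small $r_0$ and large $M$, the block therefore has total multiplicity two in $\mathrm{Re}\,\lambda\ge0$. The two translation modes account for it.

### 6.2. The $\psi$-block

This block is self-adjoint over the reals. Its negative has the quadratic form

$$\mathcal Q(p)=\int|\nabla p|^2-f_0'(S)|p|^2+2g_1(S)\,(\mathrm{Re}\,\bar\psi_0p)^2 ,$$

and $i\psi_0$ lies in the kernel. Take $g_1\ge0$ with $g_1(S)=j$ on $r\le j$. We claim that for large $j$, $\mathcal Q>0$ on the orthogonal complement of $i\psi_0$.

Suppose otherwise. Then there are normalized $p_j\perp i\psi_0$ with $\mathcal Q(p_j)\le0$. They are bounded in $H^1$, so a subsequence has a weak limit $p$. The function $1+f_0'(S)$ has compact support, and $\int(1+f_0'(S))|p_j|^2\ge1$. Hence $p\ne0$.

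The penalty term forces $\mathrm{Re}\,\bar\psi_0p=0$. So $p=i\psi_0\varsigma$ with a real function $\varsigma$. Lower semicontinuity and the ground-state substitution give

$$0\ge\int|\nabla p|^2-f_0'(S)|p|^2\ge\int|\psi_0|^2|\nabla\varsigma|^2 .$$

Thus $\varsigma$ is constant, which contradicts $p\perp i\psi_0$.

The essential spectrum of the block lies below $-1$, so it contributes one simple zero eigenvalue and is otherwise stable. This proves (H2) at $\delta=0$. For small $\delta$, exactly three eigenvalues remain near zero, and the three symmetry modes account for them. So (H2) persists.

### 6.3. The drift

For $r>r_0$,

$$w_0=K_1(\kappa r)\,e^{i\vartheta}\int_0^{r_0}I_1(\kappa r')\,g(S)\,|S'|\,r'\,dr' .$$

The integral is nonzero, because $\mathrm{Re}\,[I_1(\kappa r')/\kappa]>0$ for $0<r'\le1$. The leading image field is therefore $We^{-\kappa\xi_2}$, where $W$ is a nonzero multiple of $z^{-1/2}e^{-2\kappa z}$.

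At $\delta=0$, the modes $Y_1$ and $Y_2$ have only $s$- and $\eta$-components. By symmetry, their $s$-components are $Y(r)\cos\vartheta$ and $Y(r)\sin\vartheta$. Here $Y\not\equiv0$, since otherwise the $\eta$-components would vanish too.

The field $w$ enters $N$ only through the term with $g_2$. Use
$$e^{i\vartheta}\,\mathrm{Re}(e^{-i\vartheta}w)=\tfrac12\big(w+e^{2i\vartheta}\bar w\big)$$
and integrate over $\vartheta$. The leading term of (2) becomes

$$c_\parallel+ic_\perp=\pi\delta\,\big(m_0W-\bar m_2\bar W\big)+O(\delta^2|W|),$$

$$m_l=\int_0^\infty Y\,g_2(S)\,|S'|\,I_l(\kappa r)\,r\,dr .$$

Hypothesis (H3) says that this real-linear map of $W$ is invertible. For small $\delta\ne0$, that holds if $|m_0|\neq|m_2|$.

The function $|I_0(\kappa r)|^2-|I_2(\kappa r)|^2$ is real analytic and equals 1 at $r=0$. Its zeros are therefore isolated. Choose $r_1>0$ where neither this function nor $Y$ vanishes, and concentrate $g_2(S)\ge0$ near $r_1$. Then $|m_0|\ne|m_2|$, which completes the proof of Theorem 4. ∎

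## 7. Summary & Conclusion

A single flat no-flux wall can prevent the collapse of a vortex ring with positive filament tension for all time. For stable localized spirals with equal diffusion, the superposition of curvature motion and wall drift proposed in [5] follows from the reaction-diffusion equations, with the error bound (3).

The threefold lifetime enhancement reported in [5] is replaced here by the unbounded law (4). Transient growth is replaced by permanent expansion that is stable under 3d perturbations. Between contraction and expansion lie rings that keep a nearly constant radius forever, and we do not claim that these are stable.

The proofs require damped spiral arms, phase symmetry, and kinetics that are linear near the rest state. The medium of section 6 was designed to meet these conditions and does not model a known reaction. Extending the theorems to undamped waves would require control of the wave collisions on the axis and at the wall. For such media, the kinematical picture suggests a test. A ring of suitable chirality, placed at an attracting wall distance, should expand indefinitely once its radius exceeds about $D/c$.
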